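\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\J}{{\cal J}}
\newcommand{\E}{{\cal E}}
\newcommand{\Mm}{{\cal M}}

\begin{document}

\begin{center}
{\bf \Large Two--Loop Reconstruction of Supersymmetric\\[1mm]
High Scale Theories With and Without a Desert}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct two--loop renormalization group invariants for the soft scalar
masses of the MSSM in closed form. Among corrections polynomial in the Yukawa
couplings the list is complete: of the nine known one--loop invariants
containing scalar masses, one combination survives for arbitrary $\tan\beta$,
and five survive if two--loop bottom and tau effects are neglected. As a
consequence the universal scalar mass is confined, at next--to--leading
logarithmic accuracy, to an explicit interval even if any number of unknown
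complete GUT multiplets lie at unknown intermediate scales. The results are
applied to supergravity, gauge mediation and string effective theories.
\end{abstract}

\section{Introduction}

If superpartners are found, their masses will carry information on the
mechanism of supersymmetry breaking. Refs.~\cite{Porod,BPZ} showed that this
information can be recovered by evolving the measured parameters numerically
with two--loop renormalization group equations (RGEs). Three--loop running has
since become available \cite{JJK}. This bottom--up method needs the complete
set of low--energy parameters, and it assumes a desert below the high scale.
One unmeasured mass or one heavy multiplet can distort the outcome \cite{Kane}.

Sum rules and RG invariants \cite{MR,Kane,Demir,Carena,Hetzel} reduce both
problems, but at the cost of one loop order. Fourteen one--loop invariants are
listed in Ref.~\cite{Carena}, and nine of them contain scalar masses. Their
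two--loop drift was estimated there and subtracted approximately. A computer
search among polynomial candidates found that few invariants continue to two
loops \cite{Beenakker}. The higher--order invariants known to us involve only
supersymmetric couplings and soft terms of mass dimension one
\cite{Beenakker,HS,RS}, apart from trivial differences between identical
fields. All--order scalar sum rules are known on special trajectories
\cite{KKZ}. The effect of heavy multiplets on sum rules has been studied at one
loop \cite{Kane,BM}, and numerically at two loops for specified spectra
\cite{Biggio}.

In this report we obtain two--loop invariants for the scalar masses
(Result~1), prove that the list is complete within a wide class (Result~2), and
remove the desert hypothesis from the two--loop determination of the universal
scalar mass (Result~3).

The strategy is to look for total derivatives in the supersymmetric theory and
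to carry them over to the soft terms by the spurion method
\cite{spurion,AGLR}. This way of generating invariants is due to
Refs.~\cite{HS,KY}; the second applied it to scalar masses at one loop. After
the general construction we turn to the three examples of Ref.~\cite{Porod}:
supergravity, gauge mediation and string effective theories.

\section{Two--Loop Invariants}

\subsection*{Evolution equations}

Let $t=\ln Q^2$, $x_a=g_a^2/16\pi^2$ in GUT normalization, and
$y_f=|\lambda_f|^2/16\pi^2$ for the Yukawa couplings $\lambda_f$,
$f=t,b,\tau$. As in Ref.~\cite{Carena}, flavor mixing and the Yukawa couplings
of the first two generations are neglected. The multiplet $i$ has dimension
$d_i$, hypercharge $Y_i$, total Dynkin index $T_a(i)$ and Casimirs $C_a(i)$,
with $C_1=\frac35Y_i^2$. The adjoint Casimirs are $C^G_a=(0,2,3)$. The
one--loop anomalous dimensions are
\be
P_i=\sum_f\nu_{if}\,y_f-2\,C(i)\cdot x .
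\ee
Here $\nu_{it}=(1,2,3)$ for $(Q_3,U_3,H_2)$, $\nu_{ib}=(1,2,3)$ for
$(Q_3,D_3,H_1)$, $\nu_{i\tau}=(1,2,1)$ for $(L_3,E_3,H_1)$, and $\nu_{if}=0$
otherwise. We write $i\in f$ for the three fields of a coupling, and
$\Sigma_f=\sum_{i\in f}m_i^2$.

Our input is the set of two--loop RGEs in the $\overline{\rm DR}'$ scheme
\cite{RGE2}. For the couplings they read
\begin{align}
\beta_a&\equiv\frac{d\ln x_a}{dt}=x_a(b_a+B_a),\qquad
\beta_f\equiv\frac{d\ln y_f}{dt}=\sum_{i\in f}\gamma_i ,\\
B_a&=2C_a^Gb_ax_a-2\sum_iT_a(i)P_i=\sum_bB_{ab}x_b-\sum_fc_{af}y_f ,
\label{Ba}\\
\gamma_i&=P_i-\sum_f\nu_{if}y_f\!\!\sum_{j\in f,\,j\ne i}\!\!P_j
-2\,(C(i)\cdot x)P_i+2\sum_ab_aC_a(i)x_a^2 ,\label{gam}
\end{align}
with $b_a=(\frac{33}5,1,-3)$ and
\[
B_{ab}=\begin{pmatrix}199/25&27/5&88/5\\ 9/5&25&24\\ 11/5&9&14\end{pmatrix},
\qquad
c_{af}=\begin{pmatrix}26/5&14/5&18/5\\ 6&6&2\\ 4&4&0\end{pmatrix}.
\]
For the soft terms we use the operator form \cite{spurion}. Define
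\begin{gather}
u_\alpha=(\ln x_a,\ln y_f),\quad v_\alpha=(M_a,-A_f),\quad
w_\alpha=(|M_a|^2+X_a,\Sigma_f),\nonumber\\
X_a=-2x_a\Big[\sum_iT_a(i)m_i^2-C_a^G|M_a|^2\Big],\\
\nabla=v_\alpha\partial_\alpha,\qquad
\Delta=v_\alpha v^*_\beta\,\partial_\alpha\partial_\beta
+w_\alpha\partial_\alpha ,\qquad \partial_\alpha=\partial/\partial u_\alpha .
\nonumber
\end{gather}
Then, through two loops,
\be
\dot v_\alpha=\nabla\beta_\alpha,\qquad
\frac{dm_i^2}{dt}=\Delta\gamma_i
+\tfrac35Y_i\,x_1\sum_jd_jY_jm_j^2\,(1-2P_j).
\label{soft}
\ee
We count $x_at$ and $y_ft$ as quantities of order one. One--loop running then
has leading logarithmic (LL) accuracy, and two--loop running has
next--to--leading logarithmic (NLL) accuracy.

Three consequences of these equations will be needed.

(i) Inserting the one--loop RGEs into $\dot P_i$ turns Eq.~(\ref{gam}) into
\be
\gamma_i=P_i+P_i^2-\dot P_i .\label{key}
\ee
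The same structure underlies $a$--maximization with Lagrange multipliers
\cite{amax}.

(ii) If $\dot w_\alpha=\Delta\beta_\alpha$, the chain rule gives, for any
function $F(x,y)$,
\be
\frac{d}{dt}\,\Delta F=\Delta\dot F .\label{comm}
\ee
For $w_f$ the condition follows from Eq.~(\ref{soft}) and
$\sum_{i\in f}Y_i=0$. For $w_a$ one finds through two loops
\[
\Delta\beta_a-\frac{d|M_a|^2}{dt}=b_ax_aX_a+x_a\Delta B_a=\dot X_a ,
\]
where the last step uses the first form of Eq.~(\ref{Ba}) and
$\sum_iT_a(i)Y_i=0$. Thus Eq.~(\ref{comm}) holds at one loop for every $F$, and
through two loops for $F=\ln x_a$.

(iii) At one loop each product $x_ax_b$ is a total derivative. For $a=b$ the
primitive is $x_a/b_a$. For $a\ne b$ it is $\ln(x_a/x_b)/K_{ab}$, where
$K_{ab}$ is the first of the one--loop constants
\be
K_{ab}=\frac{b_a}{x_b}-\frac{b_b}{x_a},\qquad
\Mm_{ab}=\frac1{K_{ab}}\Big(\frac{b_aM_b}{x_b}-\frac{b_bM_a}{x_a}\Big).
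\ee
For the measured couplings $K_{ab}\neq0$. At leading order
$\nabla K_{ab}=-\Mm_{ab}K_{ab}$ and $\Delta K_{ab}=0$. Applying $\Delta$ to the
primitives therefore gives
\begin{align}
\Psi_{aa}&=2x_a|M_a|^2/b_a ,\nonumber\\
\Psi_{ab}&=\frac1{K_{ab}}\Big[\,|M_a+\Mm_{ab}|^2-|M_b+\Mm_{ab}|^2
+2|\Mm_{ab}|^2\ln\frac{x_a}{x_b}\Big],\label{Psi}
\end{align}
and $\dot\Psi_{ab}=\Delta(x_ax_b)$ by Eq.~(\ref{comm}). For $a\neq b$,
$\Psi_{ab}$ vanishes at a scale where couplings and gaugino masses unify.

\subsection*{Construction}

The combination $I=\sum_iq_im_i^2+\sum_ap_a|M_a|^2$ is a one--loop invariant if
\be
\sum_iq_i\nu_{if}=0,\qquad 2\sum_iq_iC_a(i)=p_ab_a,\qquad \sum_iq_iY_i=0 .
\label{one}
\ee
Leaving aside the trivial differences between the first two generations, there
are eight independent solutions \cite{Carena}. The ninth invariant is $S/x_1$,
with $S=\sum_id_iY_im_i^2$. Four of the eight, $D_\chi$ and $I_{1,2,3}$, contain
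scalars of the first generation only and are defined in Table~\ref{tab}. With
$\delta_F=m^2_{F_3}-m^2_{F_1}$ we choose the other four as
\begin{gather}
D_B=2\delta_Q-\delta_U-\delta_D,\quad D_L=2\delta_L-\delta_E,\quad
D_Z=3\delta_D+2m^2_{L_3}-2m^2_{H_1},\nonumber\\
\begin{split}
D_t={}&3\delta_Q-3\delta_U+\delta_L+m^2_{H_2}-m^2_{H_1}\\
&-\tfrac3{10}\big(m^2_{Q_1}-2m^2_{U_1}+m^2_{D_1}-m^2_{L_1}+m^2_{E_1}\big).
\end{split}
\end{gather}
To each solution we attach a quadratic form and a corrected quantity,
\begin{gather}
\omega\equiv\sum_{a\le b}\omega_{ab}x_ax_b
=4\sum_iq_i\,(C(i)\cdot x)^2+\sum_ap_ax_a\Big(b_a^2x_a+\sum_bB_{ab}x_b\Big),
\label{omega}\\
\hat I=I+\sum_ap_aX_a-\sum_{a\le b}\omega_{ab}\Psi_{ab}.\label{hat}
\end{gather}

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c||c|cccccc}
 & $q$ for $(Q_1,U_1,D_1,L_1,E_1)$ & $\omega_{11}$ & $\omega_{12}$ &
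 $\omega_{13}$ & $\omega_{22}$ & $\omega_{23}$ & $\omega_{33}$\\ \hline\hline
$D_\chi$ & $(-6,-3,9,6,-1)$ & $-\frac85$ & $\frac{24}5$ & $-\frac{16}5$ & 0 &
 $-48$ & 0\\
$I_1$ & $\frac{33}{20}(3,4,-7,-3,3)$ & $\frac{1497}{25}$ & $\frac{36}{25}$ &
 $\frac{726}{25}$ & 0 & $\frac{198}5$ & 0\\
$I_2$ & $\frac1{12}(9,0,-9,-1,1)$ & $\frac1{10}$ & $\frac95$ & $-\frac25$ &
 $\frac{55}2$ & 30 & 0\\
$I_3$ & $\frac38(-3,-2,2,3,0)$ & $-\frac1{10}$ & $\frac9{10}$ & $\frac25$ & 0 &
 0 & 15\\ \hline
$D_t$ & see text & $-\frac6{25}$ & $\frac6{25}$ & $\frac{36}{25}$ & 0 &
 $-\frac{12}5$ & 0
\end{tabular}
\end{center}
\caption{\it One--loop invariants and their coefficients from
Eq.~(\ref{omega}). $I_a$ has $p_b=\delta_{ab}$, and all $D$'s have $p=0$. For
$D_B$, $D_L$ and $D_Z$ the form $\omega$ vanishes.}
\label{tab}
\end{table}

\medskip\noindent{\bf Result 1.} {\it (a) For arbitrary $y_t,y_b,y_\tau$ and
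arbitrary soft terms,
\be
\J_\chi=D_\chi+\tfrac{16}{33}x_1|M_1|^2-\tfrac{24}5\Psi_{12}
+\tfrac{16}5\Psi_{13}+48\,\Psi_{23}\label{Jchi}
\ee
is invariant through two loops.

(b) Up to two--loop terms proportional to $y_b$ or $y_\tau$, so are $D_L$,
$D_Z$ and
\begin{align}
\J_t&=\hat D_t+\tfrac{11}{13}\hat I_1-3\hat I_2+4\hat I_3 ,\\
\J_B&=D_B+\tfrac{77}{234}\hat I_1-\tfrac76\hat I_2-\tfrac49\hat I_3
+\tfrac13\,y_t\,(\Sigma_t+|A_t|^2).
\end{align}

(c) Through two loops the $\hat I_a$ obey
\be
\frac{d\hat I_a}{dt}=-x_a\sum_fc_{af}\,y_f
\big(|M_a-A_f|^2+|M_a|^2+\Sigma_f\big),\label{mono}
\ee
so they do not increase with the scale as long as all $\Sigma_f\ge0$.}

\medskip
To prove this, note that Eqs.~(\ref{soft}) and (\ref{comm}), together with
$\sum_iq_iY_i=0$, give
\[
\frac d{dt}\Big(I+\sum_ap_aX_a\Big)
=\Delta\Big(\sum_iq_i\gamma_i+\sum_ap_a\beta_a\Big).
\]
By Eq.~(\ref{one}), $\sum_iq_iP_i=-\sum_ap_ab_ax_a$. The one--loop terms in the
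bracket therefore cancel, and $-\sum_iq_i\dot P_i=\sum_ap_ab_a^2x_a^2$. By
Eq.~(\ref{key}) the bracket equals $\omega+\Omega$, where
\be
\Omega=\sum_iq_i\big[P_i^2-4(C(i)\cdot x)^2\big]-\sum_{a,f}p_ac_{af}x_ay_f .
\ee
The last term of Eq.~(\ref{hat}) cancels $\Delta\omega$, leaving
\be
d\hat I/dt=\Delta\Omega .\label{drift}
\ee
For $D_\chi$ we have $\Omega=0$, which is (a). For $I_a$ we have
$\Omega=-x_a\sum_fc_{af}y_f$, which gives (c).

For (b), let a single Yukawa coupling $y=y_f$ be non--zero. Then
$\dot y=y(\nu y-k\cdot x)$, with $\nu=\sum_i\nu_{if}$ and
$k_a=2\sum_{i\in f}C_a(i)$, and
\be
\Omega=y\,(\rho\cdot x+\sigma y),\quad \sigma=\sum_iq_i\nu_{if}^2,\quad
\rho_a=-4\sum_iq_i\nu_{if}C_a(i)-p_ac_{af}.
\ee
This is the total derivative $\sigma\dot y/\nu$ provided that
\be
\rho_a+\sigma k_a/\nu=0,\qquad a=1,2,3 .\label{cond}
\ee
Using $\sum_iq_i\nu_{if}=0$ and writing $q=q_{Q_3}$, these conditions become
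\begin{align}
t:\quad&p_1=\tfrac{11}{468}(7q+15q_{H_2}),&&p_2=-\tfrac{7q+15q_{H_2}}{12},
&&p_3=\tfrac{42q_{H_2}-2q}9,\label{ct}\\
b:\quad&p_1=\tfrac1{252}(11q-69q_{H_1}),&&p_2=-\tfrac{7q+15q_{H_1}}{12},
&&p_3=\tfrac{42q_{H_1}-2q}9,\label{cb}\\
\tau:\quad&p_1=-\tfrac34q_{E_3},&&p_2=\tfrac{15}4q_{E_3}.\label{ctau}
\end{align}
$D_L$ and $D_Z$ satisfy Eq.~(\ref{ct}) trivially. $\J_t$ is the solution with
$(q,q_{H_2})=(3,1)$, for which $\sigma=0$. $\J_B$ is the solution with
$(q,q_{H_2})=(2,0)$, for which $\sigma=-2$. Its last term is
$\frac13\Delta y_t$, which cancels the drift $\Delta(-\frac13\dot y_t)$. All
other terms of $\Omega$ contain $y_b$ or $y_\tau$, and $\Delta$ preserves this
property. This completes the proof.

Because of the logarithms and denominators in Eq.~(\ref{Psi}), the three $\J$'s
lie outside the reach of a polynomial search.

\subsection*{Completeness}

Let ${\cal L}_1$ and ${\cal L}_2$ be the one-- and two--loop parts of $d/dt$. We
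call a one--loop invariant $I$ {\it completable} if
${\cal L}_1\,\delta I+{\cal L}_2I=0$ for some $\delta I$ of the following kind.
It has mass dimension two, it is polynomial in the mass parameters and in the
$y_f$, and its coefficients are arbitrary differentiable functions on an open
set of gauge couplings.

\medskip\noindent{\bf Result 2.} {\it A constant linear combination of the nine
one--loop invariants is completable if and only if it is a multiple of $D_\chi$.
If the equation is imposed only at $y_b=y_\tau=0$, the completable combinations
form a five--dimensional space, spanned by the leading terms of $\J_\chi$,
$\J_t$, $\J_B$, $D_L$ and $D_Z$.}

\medskip
Sufficiency is Result~1. For necessity, first omit $S/x_1$. By
Eq.~(\ref{drift}), a completion requires an admissible $\delta'$ with
${\cal L}_1\delta'=-\Delta\Omega$. Consider the slice on which only $y=y_f$ is
non--zero, $m_i^2=\nu_{if}\,s$, and all other mass parameters vanish. Since
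$d_i\nu_{if}$ is the same for the three fields $i\in f$, we have $S=0$ there.
The one--loop flow therefore preserves the slice, with $\dot s=\nu ys$. On the
slice $\delta'=s\,\phi$ with $\phi=\sum_{n=0}^{r}\phi_n(x)y^n$, and the equation
reads
\be
{\cal L}_1\phi+\nu y\,\phi=-\nu y\,(\rho\cdot x+2\sigma y).\label{slice}
\ee
The coefficient of $y^{r+1}$ on the left is $\nu(r+1)\phi_r$, so $r\le1$. The
$y^2$ terms give $\phi_1=-\sigma$. The terms linear in $y$ then give
$\phi_0=-(\rho+\sigma k/\nu)\cdot x$. The terms without $y$ require
$\sum_a(\rho_a+\sigma k_a/\nu)\,b_ax_a^2=0$. Hence Eq.~(\ref{cond}) is
necessary.

Now add a term $\epsilon S/x_1$ and use the top slice. Because
$\sum_id_iY_iP_i=0$ identically, Eqs.~(\ref{soft}) and (\ref{key}) change
Eq.~(\ref{slice}) in two ways. First, $(\rho,\sigma)$ is shifted by
$\epsilon(\rho',\sigma')/x_1$, where the primed values belong to $q_i=d_iY_i$,
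$p=0$; in particular $\rho_3'=16$ and $\sigma'=2$. Second, a linear form in
$(x,y)$ is added on the right. The same steps determine $\phi_1$ and $\phi_0$,
the latter with an extra constant, and require ${\cal L}_1\phi_0$ to be linear in
$x$. But ${\cal L}_1\phi_0$ contains the term
$-\epsilon\,(16+\frac{16}9)\,b_3\,x_3^2/x_1$. Hence $\epsilon=0$.

Equation~(\ref{ct}) imposes three conditions on the remaining eight--dimensional
space. They are independent, since adding $I_a$ changes $p_a$ and leaves $q$ and
$q_{H_2}$ fixed. This proves the second statement.

For the first statement all of Eqs.~(\ref{ct})--(\ref{ctau}) must hold. The top
conditions give $p_1=-\frac{11}{39}p_2$ and the tau conditions give
$p_1=-\frac15p_2$. Thus $p_1=p_2=q_{E_3}=0$. Equation~(\ref{cb}) then forces
$q=q_{H_1}=p_3=0$, and Eq.~(\ref{ct}) forces $q_{H_2}=0$. By Eq.~(\ref{one})
only the five first--generation coefficients can be non--zero. They obey four
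independent conditions, whose solution is $D_\chi$.

\section{Gravity Mediated SUSY Breaking}

Let the gauge couplings, gaugino masses and sfermion masses take universal
values $x_U$, $M_{1/2}$ and $M_0$ at the scale $M_U$. The Higgs masses and
trilinear couplings are left free. From the parameters at a low scale $Q$ we
form
\be
\bar x_U=\frac{b_1-b_2}{K_{12}},\qquad \bar M=|\Mm_{12}|,\qquad
\bar M_0^2=\frac15\Big[\J_\chi-\frac{16}{33}\,\bar x_U\bar M^2\Big].
\label{M0}
\ee

\subsection*{With a desert}

In a desert $\bar x_U=x_U$ and $\bar M=|M_{1/2}|$ at LL accuracy, which is all
that the correction term in Eq.~(\ref{M0}) needs. Evaluating $\J_\chi$ at $M_U$
gives
\be
M_0^2=\bar M_0^2
\ee
at NLL accuracy. This formula uses only the gauge couplings, the gaugino masses
and five first--generation masses. In contrast to numerical two--loop running,
it requires no knowledge of $\tan\beta$, the trilinear couplings, the other two
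generations or the Higgs mass parameters.

To see the size of the two--loop term, put $r_a=x_a(Q)/x_U$ and
$G_a=(1+r_a)^2+2\ln r_a$. Then
\be
D_\chi(Q)=5M_0^2+x_U|M_{1/2}|^2\Big[\tfrac{37}3G_3-\tfrac{90}7G_2
+\tfrac{11}{21}G_1+\tfrac{16}{33}(1-r_1^3)\Big].\label{size}
\ee
Take $\alpha_U^{-1}=24.36$ and $M_U=2\cdot10^{16}$~GeV from Ref.~\cite{Porod},
and $Q=500$~GeV. One--loop running gives $r_a\simeq(0.425,\,0.830,\,2.59)$, so
that $D_\chi\simeq5M_0^2+0.47\,|M_{1/2}|^2$. For $M_0=200$~GeV and
$M_{1/2}=250$~GeV, the one--loop relation $D_\chi=5M_0^2$ \cite{Carena} would
return $M_0\simeq214$~GeV.

When two--loop bottom and tau terms are negligible, the Higgs mass parameters at
$M_U$ follow from two linear equations,
\begin{align}
D_Z={}&2M_0^2-2m_{H_1}^2 ,\\
\J_t={}&m^2_{H_2}-m^2_{H_1}+\tfrac{24}{13}|M_{1/2}|^2\nonumber\\
&+x_U\Big[201.9\,|M_{1/2}|^2-\tfrac{288}{13}M_0^2
+\tfrac{162}{65}(m^2_{H_1}+m^2_{H_2})\Big].
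\end{align}
The first coefficient in the bracket is the rounded value of
$2\sum_a(p_aC_a^G-\omega_{aa}/b_a)$. Here $M_{1/2}$ must be supplied at NLL
accuracy, for example from the gaugino sector.

\subsection*{Without a desert}

We now allow any number of singlets and of complete vector--like $SU(5)$
multiplets, with supersymmetric masses anywhere between $Q$ and $M_U$. Their
soft terms are arbitrary but comparable to those of the MSSM. They may have any
Yukawa couplings that do not involve the first generation. The gauge group is
unchanged and the theory is assumed perturbative, with $x_3\le x_{\max}$ between
$Q$ and $M_U$. Among the scalars, universality is required only of the first
generation. One more low--energy quantity is needed,
\be
\E=\bar M^2-I_3(Q).
\ee

\medskip\noindent{\bf Result 3.} {\it For every such spectrum, at NLL accuracy,
\be
\bar M_0^2-\tfrac{64}5\,x_{\max}\,\E\;\le\;M_0^2\;\le\;\bar M_0^2 .
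\label{bracket}
\ee
At LL accuracy $\E\ge0$, with equality only if there is no extra charged matter
below $M_U$, and
\be
|M_{1/2}|\,\big(|M_{1/2}|+|M_3|\big)\;\ge\;
\bar M\big(\bar M+|M_3|\big)+\frac{\bar M\,\E}{|M_3|-\bar M}\,,\label{Mhalf}
\ee
where $M_3=M_3(Q)$.}

\medskip
For the proof, observe that through two loops the new fields affect the
first--generation RGEs only by terms proportional to $C_a(i)$ or $Y_i$. These
cancel in $D_\chi$. The one--loop matching correction at a threshold is a
hypercharge $D$--term and cancels as well. Hence $D_\chi$ is continuous at this
order and still obeys $\dot D_\chi=\Delta\omega$, with the same $\omega$.

Since $\Delta\omega$ is already of two--loop order, it may be evaluated on the
one--loop trajectory,
\be
\frac1{x_a(t)}=\frac1{\bar x_a(t)}-h(t),\quad
h(t)=\sum_kN_k\max(t-t_k,0),\quad M_a=\xi x_a .
\ee
Here $\bar x_a$ is the MSSM extrapolation of the measured couplings, $N_k>0$ is
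the index of the $k$th charged threshold, and $\xi$ is a common constant fixed
at low energy. The unification scale does not depend on $h$. On this trajectory
$\Delta(x_ax_b)=2|\xi|^2F_{ab}$, with $F_{ab}=x_a^3x_b+x_a^2x_b^2+x_ax_b^3$.
Integrating from $Q$ to $M_U$ we obtain
\be
5M_0^2=D_\chi(Q)-|\xi|^2\!\int\! W\,dt,\quad
W=96F_{23}+\tfrac{32}5F_{13}-\tfrac{48}5F_{12}+\tfrac{16}5F_{11}.\label{W}
\ee
The same expression with $h=0$ is $5\bar M_0^2$.

At fixed $t$ we interpolate by $1/x_a=1/\bar x_a-\eta$ with $0\le\eta\le h(t)$.
Then $\partial_\eta x_a=x_a^2$, and $x_1\le x_2\le x_3\le x_{\max}$ throughout.
With $R_{ab}=x_a^4x_b+x_a^3x_b^2+x_a^2x_b^3+x_ax_b^4$ one has
$\partial_\eta F_{ab}=3R_{ab}$, so
\be
\partial_\eta W=288R_{23}+\tfrac{96}5R_{13}-\tfrac{144}5R_{12}
+\tfrac{48}5R_{11}.
\ee
This is positive because $R_{12}\le R_{23}$. For an upper bound we use
$R_{11}\le R_{12}$, and also $R_{13}-R_{12}\le R_{33}-R_{23}$, which holds
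because the left side increases with $x_1$. This gives
\[
\partial_\eta W\le288R_{23}+\tfrac{96}5(R_{33}-R_{23})\le288R_{33}=1152\,x_3^5 ,
\]
and therefore
\be
0\le5(\bar M_0^2-M_0^2)\le1152\,x_{\max}|\xi|^2\int dt\int_0^{h(t)}d\eta\;x_3^4 .
\label{last}
\ee

The last integral is measurable. The scalar part of $I_3$ vanishes at $M_U$,
because its coefficients add up to zero, and its one--loop derivative is
$6|\xi|^2x_3^3$. Hence
\be
I_3(Q)=|M_3|^2-6|\xi|^2\int x_3^3\,dt .\label{I3}
\ee
For $h=0$ this equals $\bar M^2$. It follows that
$\E=18|\xi|^2\int dt\int_0^{h}d\eta\,x_3^4$, which proves the statement on the
sign of $\E$ and turns Eq.~(\ref{last}) into Eq.~(\ref{bracket}). Corrections to
$\E$ beyond LL affect Eq.~(\ref{bracket}) only beyond NLL.

Finally, $h$ is convex, so $1/x_3(t)$ lies above its chord. With
$T=\ln(M_U^2/Q^2)$ this gives
\[
\int x_3^3\,dt\le\tfrac12\,T\,x_3(Q)\,x_U\,[x_3(Q)+x_U].
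\]
Inserting Eq.~(\ref{I3}) and $3Tx_3(Q)=|M_3|/\bar M-1$ yields
Eq.~(\ref{Mhalf}), and the proof is complete.

The width of the interval (\ref{bracket}) is about $\alpha_{\max}\E$, where
$\alpha_{\max}=4\pi x_{\max}$. For comparison, running the same data upwards
with the MSSM equations misjudges every first--generation squark mass squared by
$\frac89\E$ from the color contribution alone. The uncertainty due to the
unknown spectrum is thus suppressed by one power of the coupling, and it has a
known sign.

\section{Gauge Mediated Supersymmetry Breaking}

In gauge mediation the leading scalar masses are linear in the Casimirs. This
leads to the sum rule $D_\chi=0$, a standard test of the mechanism
\cite{GGM,Carena}. Result~1 supplies its first non--zero term at any scale below
the messenger mass $M_M$.

Consider the minimal model with messenger index $N$ and $\Lambda\ll M_M$. The
boundary value follows by analytic continuation into superspace \cite{AGLR}.
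This gives $m_i^2=-|\Lambda|^2\,\partial^2\ln Z_i/\partial t_M^2$, with
$t_M=\ln M_M^2$ and $d\ln Z_i/dt=-\gamma_i$. For the coefficients of $D_\chi$,
$\sum_iq_i\gamma_i=\omega$ on both sides of the threshold. Matching corrections
to $Z_i$ start at two loops and affect $m_i^2$ only at four loops. Below the
threshold $\partial x_a/\partial t_M=Nx_a^2$, so
\[
-\frac{\partial}{\partial t_M}\sum_iq_i\ln Z_i
=N\int_{t_M}^tdt'\sum_ax_a^2\frac{\partial\omega}{\partial x_a}.
\]
A second derivative at $t=t_M$ gives $D_\chi(M_M)=N|\Lambda|^2V(M_M)$, with
\be
V=48x_2x_3(x_2+x_3)+\tfrac{16}5x_1x_3(x_1+x_3)-\tfrac{24}5x_1x_2(x_1+x_2)
+\tfrac{16}5x_1^3 .
\ee
This is the contribution to $D_\chi$ of the three--loop masses, which were first
computed in Ref.~\cite{AGLR}. Conservation of $\J_\chi$ carries it to low energy
with all logarithms of this order summed:
\be
D_\chi(Q)=N|\Lambda|^2\,V(M_M)
+\sum_{a\le b}\omega_{ab}\big[\Psi_{ab}(Q)-\Psi_{ab}(M_M)\big],\label{gmsb}
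\ee
where $M_a=N\Lambda x_a$. The second term equals $N^2|\Lambda|^2\int W\,dt$,
taken from $Q$ to $M_M$. Both $V$ and $W$ are positive for $x_1\le x_2\le x_3$.
At this order the minimal model therefore predicts $D_\chi>0$, with a value
independent of $\tan\beta$ and of any additional Higgs soft masses. The
parameters $\Lambda$, $N$ and $M_M$ are needed on the right side only at LL
accuracy, where the one--loop invariants determine them \cite{Carena}.
Equation~(\ref{gmsb}) is thus a test with no free parameter.

\section{String Induced Supersymmetry Breaking}

In the orbifold models of Ref.~\cite{Porod} the tree--level boundary conditions
are \cite{BIM}
\be
|M_{1/2}|^2=3m_{3/2}^2\sin^2\theta,\qquad
m_j^2=m_{3/2}^2\,(1+n_j\cos^2\theta),
\ee
with Goldstino angle $\theta$ and modular weights $n_j$. Define the integer
$n_\chi=-6n_Q-3n_U+9n_D+6n_L-n_E$. In a desert, conservation of $\J_\chi$ gives
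\be
(5+n_\chi)\,m_{3/2}^2\cos^2\theta+\dots=5\bar M_0^2-\tfrac53|M_{1/2}|^2 .
\label{string}
\ee
The dots stand for the model's own loop corrections to the boundary conditions.
The right side measures the departure from dilaton dominance.

The two--loop term is essential here. The example of Ref.~\cite{Porod} has
$\sin^2\theta=0.9$ and $(n_Q,n_U,n_D,n_L,n_E)=(0,-2,1,-3,-1)$. Thus $n_\chi=-2$,
and the left side of Eq.~(\ref{string}) is $0.3\,m_{3/2}^2$. With the couplings
used in Eq.~(\ref{size}), the term missed by the one--loop invariant is about
$0.47\,|M_{1/2}|^2\simeq1.3\,m_{3/2}^2$. This is four times the signal, and it
would shift $n_\chi$ by roughly thirteen units.

The upper bound in Eq.~(\ref{bracket}) did not use scalar universality, if
$5M_0^2$ is read as $D_\chi(M_U)$. With extra complete multiplets of the kind
allowed in Section~3 one therefore still has
\be
m_{3/2}^2\,(5+n_\chi\cos^2\theta)+\dots\le5\bar M_0^2 .
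\ee

\section{Conclusions}

We have extended the reconstruction of high scale scalar masses by RG invariants
from one loop to two loops, and we have determined which invariants admit such
an extension with corrections polynomial in the Yukawa couplings. The invariant
$\J_\chi$ gives the universal scalar mass at NLL accuracy from the first
generation and the gauginos alone. It continues to bound this mass from both
sides when the desert is filled with unknown complete multiplets. It also gives
the leading violation of a gauge mediation sum rule, and a correction that
dominates a one--loop determination of string modular weights.

The gain over numerical running lies in fewer inputs and weaker assumptions. The
loop order is not higher, and the experimental errors are not reduced. The
inputs are running parameters, to be obtained from pole masses with one--loop
corrections. Squarks enter $D_\chi$ only through mass differences, so a common
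scale error largely cancels. However, independent errors of 10~GeV on squarks
near 580~GeV, as assumed in Ref.~\cite{Porod}, would give an error of
$2.6\cdot10^4$~GeV$^2$ on $M_0^2$. At that point the two--loop shift of about
$6\cdot10^3$~GeV$^2$ becomes visible once the squark splittings are known to
about 2~GeV.

\end{document}
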